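\documentclass[12pt,a4paper]{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\def\N{{\mathbb N}}
\def\R{{\mathbb R}}
\def\Z{{\mathbb Z}}
\def\T{{\mathbb T}}
\def\E{{\mathbb E}}
\def\CQ{{\mathcal Q}}
\def\CA{{\mathcal A}}
\def\CK{{\mathcal K}}
\def\br{{\bf r}}
\def\e{\varepsilon}
\DeclareMathOperator{\dimH}{dim_H}
\DeclareMathOperator{\dimp}{dim_P}
\DeclareMathOperator{\spt}{spt}

\begin{document}

\title[Covering sets of dilated sequences]{Dimensions of covering sets of arbitrary dilated integer sequences inside fractals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $(a_n)_{n\in\N}$ be any sequence of distinct positive integers, let $(r_n)_{n\in\N}$ be any positive sequence tending to zero and let $G\subset\T^d$ be analytic. For almost every $x$, we determine the Hausdorff dimension of the set of $y\in G$ such that $\|a_nx-y\|<r_n$ for infinitely many $n$. It does not depend on $(a_n)_{n\in\N}$. In particular, the dimension formula of Bugeaud and Durand for approximation by fractional parts on the middle-third Cantor set holds without any growth or arithmetic hypothesis. We also treat separated real sequences of superpolynomial growth and, when the gaps grow superpolynomially, points $x$ which are typical for a measure with polynomial Fourier decay.
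\end{abstract}

\maketitle

\section{Introduction and main theorem}\label{intro}

A sequence of balls in the torus $\T^d:=\R^d/\Z^d$ determines a covering set, which consists of the points lying in infinitely many of the balls. For independent and uniformly distributed centres, the study of these sets goes back to Borel and to Dvoretzky \cite{Dv}. If $d=1$ and the radii are $n^{-v}$ with $v\ge1$, the covering set almost surely has Hausdorff dimension $1/v$, as shown by Fan and Wu \cite{FW}. Durand \cite{Du} dealt with general radii, and Feng, J\"arvenp\"a\"a, J\"arvenp\"a\"a and Suomala \cite{FJJS} with general shapes. Intersections with a fixed analytic set were studied in \cite{BD,JJKLSX,LSX}.

In Diophantine approximation, the centres are generated by a single point. Given positive numbers $(a_n)_{n\in\N}$, a sequence $\br=(r_n)_{n\in\N}$ of positive numbers tending to zero and $x\in\R^d$, set
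\[
E(x):=\{y\in\T^d:\|a_nx-y\|<r_n\text{ for infinitely many }n\in\N\},
\]
where $\|\cdot\|$ is the distance to $\Z^d$ in the maximum norm $|\cdot|$. For $d=1$, $a_n=n$ and $r_n=n^{-v}$, Bugeaud \cite{Bu} and Schmeling and Troubetzkoy \cite{ST} proved that $E(x)$ has dimension $1/v$ for every irrational $x$.

It is harder to locate $E(x)$ relative to a given set of zero measure. Denote the Hausdorff and packing dimensions by $\dimH$ and $\dimp$, and let $K$ be the middle-third Cantor set. In their work on Mahler's problem of approximating points of $K$, Bugeaud and Durand \cite{BD} obtained, for $r_n=n^{-v}$, $v\ge1$, and almost every $x$, the formula
\begin{equation}\label{BDformula}
\dimH(E(x)\cap K)=\frac1v+\frac{\log2}{\log3}-1,
\end{equation}
provided that the right-hand side is positive and the integers $a_n$ grow sufficiently fast. Fast growth makes the points $a_nx$ nearly independent. Recently, Hauke, Shubin, Stefanescu and Zafeiropoulos \cite[Theorem 1.5]{HSSZ} enlarged the class of sequences considerably by a percolation method. Their lower bound applies to all analytic sets in place of $K$, but it still requires additional hypotheses on the sequence.

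This leaves the question of whether \eqref{BDformula} holds for every sequence of distinct integers. We answer it affirmatively and, in fact, compute the dimension for all radii and all analytic sets. Two difficulties have to be met. The points $a_nx$ are not even pairwise independent, and their correlations depend on the multiplicative structure of the sequence. Moreover, one cannot reveal the centres generation by generation and expect the later ones to remain random. We handle the first difficulty by a variance estimate which is uniform in the sequence (Proposition~\ref{variance}). For the second, we prove a single almost sure approximation statement, after which the construction of a measure on the covering set is deterministic.

Throughout the paper, $\lambda$ is a Borel probability measure on $\R^d$, and one of the following is assumed.
\begin{itemize}
\item[(A)] The numbers $a_n$ are distinct positive integers and $\lambda$ is the Lebesgue measure on $[0,1]^d$.
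\item[(B)] The numbers $a_n$ are positive reals with $\inf_n(a_{n+1}-a_n)>0$ and $\log a_n/\log n\to\infty$, and $\lambda$ is the Lebesgue measure on $[0,1]^d$.
\item[(C)] The numbers $a_n$ are increasing positive reals with $\log(a_{n+1}-a_n)/\log n\to\infty$, and $|\widehat\lambda(\xi)|=O(|\xi|^{-\delta})$ for some $\delta>0$.
\end{itemize}

To state the result, let $\CQ_j$, $j\ge0$, be the partition of $\T^d$ into half-open dyadic cubes of side length $2^{-j}$, and let $Q_j(y)\in\CQ_j$ contain $y$. For $k\ge1$, define
\[
I_k:=\{n:2^{-k-1}<r_n\le2^{-k}\},\quad N_k:=\#I_k,\quad q_k:=\min\{1,2^{-kd}N_k\}.
\]
Given a Borel probability measure $\mu$ on $\T^d$ and $s>0$, set
\begin{equation}\label{defY}
Y_k(\mu,s):=\{y:\mu(Q_j(y))\le q_k2^{-js}\text{ for all }j\ge k\}.
\end{equation}
For an analytic set $G\subset\T^d$, let
\begin{equation}\label{defs}
s_0(G,\br):=\sup\bigl\{s>0:\mu\bigl(G\cap\limsup_{k\to\infty}Y_k(\mu,s)\bigr)=1\text{ for some }\mu\bigr\}.
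\end{equation}
We use the conventions $\sup\emptyset=0$ and $\dimH\emptyset=0$. Finally, let
\[
\alpha:=\min\Bigl\{d,\limsup_{k\to\infty}\frac{\log_2N_k}k\Bigr\}.
\]
This is the smaller of $d$ and the exponent of convergence of $\br$.

\begin{theorem}\label{main}
Assume (A), (B) or (C), and let $G\subset\T^d$ be analytic. The following statements hold for $\lambda$-almost all $x$.
\begin{itemize}
\item[(a)] $\dimH(E(x)\cap G)=s_0(G,\br)$.
\item[(b)] In cases (A) and (B), $E(x)\cap G=\emptyset$ provided that $\dimp G<d-\alpha$.
\item[(c)] $\dimp(E(x)\cap G)=\dimp G$ provided that $\dimp G>d-\alpha$ and $\liminf_{k\to\infty}k^{-1}\log_2N_k\ge\alpha$.
\end{itemize}
\end{theorem}

No monotonicity is required of the radii. The quantity $s_0(G,\br)$ does not involve $(a_n)_{n\in\N}$, and it is also the dimension for independent uniform centres (see Section~\ref{remarks}). For sets with equal Hausdorff and packing dimensions it takes a simple form.

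\begin{corollary}\label{cor}
Under the assumptions of Theorem~\ref{main}, for $\lambda$-almost all $x$,
\[
\dimH G+\alpha-d\le\dimH(E(x)\cap G)\le\max\{0,\dimp G+\alpha-d\}.
\]
In particular, whenever its right-hand side is positive, \eqref{BDformula} holds almost surely for every sequence of distinct positive integers.
\end{corollary}

Section~\ref{aux} contains all the arithmetic input. The upper bound in Theorem~\ref{main}(a) is proved in Section~\ref{upper}. In Section~\ref{energy} we give a deterministic energy criterion, which yields the lower bound in Section~\ref{lower}. Parts (b) and (c) are proved in Section~\ref{packing}. Section~\ref{examples} contains the proof of Corollary~\ref{cor} and two examples, and Section~\ref{remarks} comments on the scope of the method.

\section{Auxiliary results}\label{aux}

We write $X\lesssim Y$ if $X\le CY$, where $C$ may depend on $d$, $\lambda$, the sequence $(a_n)_{n\in\N}$ and the fixed exponents. The total mass of a measure $\sigma$ is denoted by $|\sigma|$.

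The first lemma counts approximate solutions of $ja=j'a'$ with arbitrary weights on $j$ and $j'$. Sums of this kind are related to GCD sums, see \cite{ABS}. The idea of writing them as mean values and applying H\"older's inequality with a high moment is taken from Lewko and Radziwi\l\l\ \cite{LR}. For the use of Dirichlet polynomials with real sequences, see \cite{AEM}.

\begin{lemma}\label{count}
Let $p\ge2$ and $J\ge2$ be integers and let $\e,L>0$. Let $\CA\subset[8LJ^p,\infty[$ be a set of $N$ points, at most $b$ of which lie in any closed interval of length $L$. Then, for all $c_1,\dots,c_J\ge0$,
\[
S:=\sum_{\substack{a,a'\in\CA,\ 1\le j,j'\le J\\|ja-j'a'|\le L}}c_jc_{j'}
\le C(p,\e)\,bJ^\e N^{1+1/p}\sum_{j=1}^Jc_j^2.
\]
\end{lemma}

\begin{proof}
The function $\Delta(u):=\max\{0,1-|u|\}$ is the characteristic function of a probability distribution, and so it is positive definite. For $h\in\Z$, let $\CA_h:=\CA\cap[2^h,2^{h+1}[$ and
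\[
S_{h,h'}:=\sum_{a\in\CA_h,\,a'\in\CA_{h'}}\sum_{j,j'}c_jc_{j'}\Delta\Bigl(\frac{ja-j'a'}{2L}\Bigr).
\]
Then $S\le2\sum_{h,h'}S_{h,h'}$ and $2S_{h,h'}\le S_{h,h}+S_{h',h'}$. A non-zero term has $a\le2Ja'$ and $a'\le2Ja$, so $S_{h,h'}=0$ unless $|h-h'|\le\log_2J+2$. Thus $S\lesssim\log J\sum_hS_{h,h}$.

Fix $h$ with $n:=\#\CA_h>0$, and set $T:=2^h/(4L)$. Then $T>J^p$. Let $\tau$ be a real random variable with $\E e^{i\tau u}=\Delta(Tu)$, and define
\[
A:=\sum_{a\in\CA_h}a^{i\tau}\quad\text{and}\quad P:=\sum_{j=1}^Jc_jj^{i\tau}.
\]
If $a,a'\in\CA_h$ and $|ja-j'a'|\le2L$, then $|\log(ja)-\log(j'a')|\le1/(2T)$. Since all terms in the expansion of $\E|AP|^2$ are non-negative,
\begin{equation}\label{meanvalue}
S_{h,h}\le2\,\E|AP|^2.
\end{equation}

If $T|\log a-\log a'|<1$, then $|a-a'|\le8L$. Hence $\E|A|^2\le16bn$. Next, write $P^p=\sum_{m\le J^p}\gamma_mm^{i\tau}$, where $\gamma_m:=\sum_{j_1\cdots j_p=m}c_{j_1}\cdots c_{j_p}$. The logarithms of distinct positive integers not exceeding $J^p$ differ by at least $J^{-p}>1/T$. Therefore, by the Cauchy--Schwarz inequality,
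\[
\E|P|^{2p}=\sum_m\gamma_m^2\le\max_{m\le J^p}d_p(m)\Bigl(\sum_jc_j^2\Bigr)^p,
\]
where $d_p(m)$ is the number of ordered factorisations of $m$ into $p$ factors. By the divisor bound, $d_p(m)\le C(p,\e)m^{\e/2}$. H\"older's inequality and $|A|\le n$ now give
\[
\E|AP|^2\le n^{2/p}\bigl(\E|A|^2\bigr)^{1-1/p}\bigl(\E|P|^{2p}\bigr)^{1/p}
\le C(p,\e)\,bn^{1+1/p}J^{\e/2}\sum_jc_j^2.
\]
We conclude by using \eqref{meanvalue} and summing over $h$.
\end{proof}

\begin{proposition}\label{variance}
Let $\beta,\e>0$. Let $J\ge2$ be an integer and let $I\subset\N$ be non-empty with $\min I\ge J^\beta$ and $\#I\le J^d$. If $f(y)=\sum_{0<|\xi|\le J}c_\xi e^{2\pi i\xi\cdot y}$, where $\xi\in\Z^d$, then
\begin{equation}\label{varbound}
\int\Bigl|\sum_{n\in I}f(a_nx)\Bigr|^2d\lambda(x)\lesssim J^\e\,\#I\sum_\xi|c_\xi|^2.
\end{equation}
\end{proposition}

\begin{proof}
For bounded $J$ the claim follows from the Cauchy--Schwarz inequality, so we may assume that $J$ is large. Fix an integer $p\ge\max\{2,2d/\e\}$. Set $L:=J^{-p}/8$ in case (A), $L:=1$ in case (B) and $L:=J^{3d/\delta}$ in case (C). In each case, the hypotheses and $\min I\ge J^\beta$ imply that $\CA:=\{a_n:n\in I\}$ satisfies the assumptions of Lemma~\ref{count} with $b\lesssim1$.

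We claim that the left-hand side of \eqref{varbound} is at most a constant times
\begin{equation}\label{related}
\sum_\xi|c_\xi|^2+\sum_{m,n\in I}\ \sum_{|a_m\xi-a_n\xi'|\le L}|c_\xi||c_{\xi'}|.
\end{equation}
In case (A), this is orthogonality. In case (B), majorise the characteristic function of $[0,1]^d$ by a non-negative integrable function whose Fourier transform is supported in $[-1,1]^d$, and expand the square. In case (C), the terms with $|a_m\xi-a_n\xi'|>L$ contribute at most a constant times
\[
L^{-\delta}(\#I)^2\Bigl(\sum_\xi|c_\xi|\Bigr)^2\lesssim L^{-\delta}J^{3d}\sum_\xi|c_\xi|^2=\sum_\xi|c_\xi|^2.
\]

Suppose that $|a_m\xi-a_n\xi'|\le L$. For any two coordinates $i$ and $l$, we have $a_m|\xi_i\xi'_l-\xi_l\xi'_i|\le2LJ<a_m$, so the integer vectors $\xi$ and $\xi'$ are parallel. They point in the same direction because $a_m>L$. Hence $\xi=j\omega$ and $\xi'=j'\omega$ for a primitive vector $\omega\in\Z^d$ and integers $1\le j,j'\le J$ with $|ja_m-j'a_n|\le L$. For each $\omega$, apply Lemma~\ref{count} with the weights $|c_{j\omega}|$ and with $\e/2$ in place of $\e$. Since $(\#I)^{1/p}\le J^{\e/2}$, summing over $\omega$ gives the required bound for \eqref{related}.
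\end{proof}

Fix a smooth function $\varphi\ge0$ with integral $1$ and with support in $]-\frac12,\frac12[^d$. For $k\ge1$, regard $\varphi_k(y):=2^{kd}\varphi(2^ky)$ as a function on $\T^d$. Set
\[
M_k:=2^{kd}q_k=\min\{N_k,2^{kd}\}.
\]
When $M_k>0$, let $I_k'$ consist of the $\lceil M_k/2\rceil$ largest elements of $I_k$, and define
\[
H_k(x,y):=\frac1{\#I_k'}\sum_{n\in I_k'}\varphi_k(a_nx-y).
\]
Writing $B(y,r)$ for the open ball in $\T^d$, let
\begin{equation}\label{defU}
U_l(x):=\bigcup_{k\ge l}\bigcup_{n\in I_k}B(a_nx,r_n).
\end{equation}
These open sets decrease to $E(x)$, and $H_k(x,\cdot)$ vanishes outside $U_l(x)$ for $k\ge l$.

\begin{lemma}\label{mass}
Let $\beta,\e>0$ and assume that $M_k\ge2^{\beta k+1}$. If $\sigma$ is a finite Borel measure on $\T^d$ with $\sigma(Q)\le m$ for all $Q\in\CQ_k$, then
\[
\int\Bigl|\int H_k(x,y)\,d\sigma(y)-|\sigma|\Bigr|^2d\lambda(x)\lesssim2^{\e k}\,\frac{m|\sigma|}{q_k}.
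\]
\end{lemma}

\begin{proof}
The inner integral is the average of $(\varphi_k*\sigma)(a_nx)$ over $n\in I_k'$. Let $J:=4^k$ and write $\varphi_k*\sigma=|\sigma|+f+g$, where $f$ contains the frequencies $0<|\xi|\le J$ and $g$ those with $|\xi|>J$. We have
\[
\|f\|_2^2\le\|\varphi_k*\sigma\|_\infty\|\varphi_k*\sigma\|_1\lesssim2^{kd}m|\sigma|.
\]
Moreover, $\min I_k'\ge M_k/2\ge J^{\beta/2}$ and $M_k/2\le\#I_k'\le J^d$. By Proposition~\ref{variance}, the mean square of the average of $f$ is at most a constant times $2^{\e k}2^{kd}m|\sigma|/M_k$, as required. The rapid decay of $\widehat\varphi$ gives $\|g\|_\infty\lesssim2^{-kd}|\sigma|$. Since $|\sigma|\le2^{kd}m$, we get $\|g\|_\infty^2\lesssim m|\sigma|\le m|\sigma|/q_k$.
\end{proof}

We also need a first moment estimate.

\begin{lemma}\label{first}
Let $\beta>0$. For all $k\ge1$, $n\ge2^{\beta k}$ and $y\in\T^d$,
\[
\lambda\bigl(\{x:\|a_nx-y\|\le2^{-k+1}\}\bigr)\lesssim2^{-kd}.
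\]
In cases (A) and (B), $\lambda(\{x:\|a_nx-y\|\le r\})\lesssim r^d$ for all $n\in\N$ and $r>0$.
\end{lemma}

\begin{proof}
In cases (A) and (B), the distribution of $a_nx$ on $\T^d$ has density at most $(\lceil a_n\rceil/a_n)^d\lesssim1$. In case (C), take a smooth compactly supported $\psi\ge0$ with $\psi\ge1$ on $[-2,2]^d$. Expanding the periodisation of $\psi(2^k\cdot)$ in a Fourier series, we bound the probability by
\[
2^{-kd}\sum_{\xi\in\Z^d}|\widehat\psi(2^{-k}\xi)||\widehat\lambda(a_n\xi)|\lesssim2^{-kd}+a_n^{-\delta}.
\]
Finally, $a_n^{-\delta}\lesssim n^{-d/\beta}\le2^{-kd}$.
\end{proof}

\section{Upper bound for Hausdorff dimension}\label{upper}

We obtain a measure which is admissible in \eqref{defs} by averaging Frostman measures over $x$. Three standard facts from descriptive set theory are used, see \cite[Theorems 17.25, 29.26 and 18.1]{Ke}. Let $\mathcal P$ be the space of Borel probability measures on $\T^d$. First, if $B\subset\R^d\times\T^d$ is a Borel set with sections $B_x$, then $(x,\nu)\mapsto\nu(B_x)$ is a Borel function. Second, $\{\nu\in\mathcal P:\nu(G)=1\}$ is analytic if $G$ is. Third, an analytic subset of a product of Polish spaces admits a universally measurable selection over its projection.

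\begin{proposition}\label{upperprop}
For $\lambda$-almost all $x$, $\dimH(E(x)\cap G)\le s_0(G,\br)$.
\end{proposition}

\begin{proof}
Let $s>0$, and suppose that $\dimH(E(x)\cap G)>s$ on a set of positive outer $\lambda$-measure. It suffices to show that $s_0(G,\br)\ge s$. Define
\[
O_k(x):=\bigcup_{n\in I_k,\ n\ge2^{sk/2}}B(a_nx,r_n)\quad\text{and}\quad E'(x):=\limsup_{k\to\infty}O_k(x).
\]
We have omitted at most $2^{sk/2}$ balls with indices in $I_k$, and so $\dimH(E(x)\setminus E'(x))\le s/2$. Thus $\dimH(E'(x)\cap G)>s$ on a set of positive outer measure.

For $C\in\N$, consider the analytic set of pairs $(x,\nu)\in\R^d\times\mathcal P$ satisfying
\[
\nu(G)=\nu(E'(x))=1\quad\text{and}\quad\nu(Q)\le C2^{-js}\text{ for all }j\ge0,\ Q\in\CQ_j.
\]
By Frostman's lemma for analytic sets, there is $C$ for which its projection $W\subset\R^d$ satisfies $\lambda(W)>0$. Choose a measurable selection $x\mapsto\nu_x$ on $W$, and set
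\[
\mu:=\frac1{\lambda(W)}\int_W\nu_x\,d\lambda(x),\qquad
\mu_k:=\frac1{\lambda(W)}\int_W\nu_x|_{O_k(x)}\,d\lambda(x).
\]
Then $\mu(G)=1$ and $\mu_k=g_k\mu$ with $0\le g_k\le1$. Since $\nu_x$-almost every point belongs to infinitely many $O_k(x)$, we have $\sum_k\mu_k(A)=\infty$ for every Borel set $A$ with $\mu(A)>0$. Consequently,
\begin{equation}\label{diverge}
\sum_kg_k=\infty\quad\mu\text{-almost everywhere.}
\end{equation}

Let $j\ge k$ and $Q\in\CQ_j$. By Lemma~\ref{first}, the probability that $O_k(x)$ meets $Q$ is at most a constant times $q_k$. Hence, with $C'$ independent of $j$, $k$ and $Q$,
\begin{equation}\label{muk}
\mu_k(Q)\le C'q_k2^{-js}.
\end{equation}
Let $B_k$ be the union of all dyadic cubes $Q$ with $\mu_k(Q)<k^{-2}\mu(Q)$. Summing over the maximal such cubes gives $\mu_k(B_k)\le k^{-2}$. Therefore $\sum_kg_k\chi_{B_k}<\infty$ $\mu$-almost everywhere. By \eqref{diverge}, $\mu$-almost every $y$ lies outside $B_k$ for infinitely many $k$.

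Let $0<t<s$. If $k$ is large and $y\notin B_k$, then \eqref{muk} implies that
\[
\mu(Q_j(y))\le C'k^2q_k2^{-js}\le q_k2^{-jt}\quad\text{for all }j\ge k,
\]
that is, $y\in Y_k(\mu,t)$. Thus $s_0(G,\br)\ge t$, and we let $t$ tend to $s$.
\end{proof}

\section{Energies and decreasing open sets}\label{energy}

For a finite Borel measure $\nu$ on $\T^d$ and $t>0$, denote the $t$-energy by
\[
\mathcal I_t(\nu):=\iint\|y-z\|^{-t}\,d\nu(y)d\nu(z).
\]
A set carrying a non-zero measure of finite $t$-energy has Hausdorff dimension at least $t$, see \cite[Chapter 8]{Ma}. In the next lemma we pass to smaller and smaller supports at a summable cost in energy. This scheme comes from \cite[Section 4]{FJJS}, where the reference measure is the Lebesgue measure.

\begin{lemma}\label{iteration}
Let $0<t<u$, and let $\eta$ be a non-zero finite measure on $\T^d$ with $\mathcal I_u(\eta)<\infty$. Let $(U_l)_{l\in\N}$ be decreasing open sets, and let $h_l\ge0$ be bounded Borel functions vanishing outside $U_l$. If $h_l\eta\to\eta$ weakly and $\sup_l\mathcal I_u(h_l\eta)<\infty$, then
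\[
\dimH\Bigl(\spt\eta\cap\bigcap_{l=1}^\infty U_l\Bigr)\ge t.
\]
\end{lemma}

\begin{proof}
We first show that, for every continuous $g\ge0$, $i\in\N$ and $\e>0$, there is a continuous $g'\ge0$ such that
\begin{equation}\label{step}
\spt g'\subset U_i\cap\spt g,\quad\Bigl|\int(g'-g)\,d\eta\Bigr|<\e,\quad
\mathcal I_t(g'\eta)<\mathcal I_t(g\eta)+\e.
\end{equation}
The measures $gh_l\eta$ converge weakly to $g\eta$ and have uniformly bounded $u$-energies. Replacing the kernel $\|y-z\|^{-t}$ by its minimum with $\rho^{-t}$ changes the $t$-energy of any measure $\nu$ by at most $\rho^{u-t}\mathcal I_u(\nu)$. The truncated kernel is continuous, so $\mathcal I_t(gh_l\eta)\to\mathcal I_t(g\eta)$. Fix $l\ge i$ for which $gh_l$ satisfies the two inequalities in \eqref{step}. The function $h_l$ is the $\eta$-almost everywhere limit of uniformly bounded non-negative continuous functions with compact support in $U_l$. By dominated convergence, the product of $g$ and a suitable one of them satisfies \eqref{step}.

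Start with $g_0:=1$, and obtain $g_i$ from $g_{i-1}$ by \eqref{step} with $\e=2^{-i-1}|\eta|$. The measures $g_i\eta$ have masses between $|\eta|/2$ and $3|\eta|/2$, and their $t$-energies are bounded. Let $\nu$ be a weak accumulation point. Then $\nu\ne0$, and $\mathcal I_t(\nu)<\infty$ by lower semi-continuity. Since the compact sets $\spt g_i\subset U_i$ decrease, $\nu$ is supported in $\spt\eta\cap\bigcap_iU_i$.
\end{proof}

To verify the assumptions of this lemma, we use the norm
\[
\|\nu\|_{(u)}:=\Bigl(\sum_{j=0}^\infty2^{ju}\sum_{Q\in\CQ_j}\nu(Q)^2\Bigr)^{1/2}
\]
on signed measures. Points at distance at most $2^{-j}$ lie in equal or adjacent cubes of $\CQ_j$. Hence, for positive measures,
\begin{equation}\label{normenergy}
\mathcal I_u(\nu)\lesssim\|\nu\|_{(u)}^2.
\end{equation}

\section{Lower bound for Hausdorff dimension}\label{lower}

\begin{proof}[Proof of Theorem~\ref{main}(a)]
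By Proposition~\ref{upperprop}, only the lower bound remains. Let $s>0$ and $\mu$ be as in \eqref{defs}, and write $Y_k:=Y_k(\mu,s)$. Fix $0<t<u<s$. We prove that $\dimH(E(x)\cap G)\ge t$ almost surely.

{\sl Step 1. The reference measure.} Choose $k_0$ and a compact set $F\subset G\cap Y_{k_0}$ with $\mu(F)>0$, and set $\eta:=\mu|_F$. By \eqref{defY}, $\eta(Q)\le2^{-js}$ for all $Q\in\CQ_j$ with $j\ge k_0$. Thus $\|\eta\|_{(u)}<\infty$.

Covering $Y_k$ by cubes of $\CQ_k$ gives $\eta(Y_k)\le M_k2^{-ks}$. Let
\[
\CK:=\{k:M_k\ge2^{sk/2+1}\}.
\]
Then $\sum_{k\notin\CK}\eta(Y_k)<\infty$. By the Borel--Cantelli lemma, $\eta$-almost every point belongs to $Y_k$ for infinitely many $k\in\CK$.

{\sl Step 2. One scale.} Let $k\in\CK$ and let $Z\subset Y_k$ be a Borel set. For $Q\in\CQ_j$, the measure $\sigma:=\eta|_{Z\cap Q}$ gives every cube of $\CQ_k$ mass at most $q_k2^{-s\max\{j,k\}}$, again by \eqref{defY}. Lemma~\ref{mass} with $\e:=(s-u)/2$ yields
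\[
\int\Bigl|\int_{Z\cap Q}(H_k(x,y)-1)\,d\eta(y)\Bigr|^2d\lambda(x)\lesssim2^{\e k}2^{-s\max\{j,k\}}\eta(Q).
\]
Multiply by $2^{ju}$ and sum over $Q$ and $j$. Since $0<u<s$, we obtain
\begin{equation}\label{onescale}
\int\bigl\|(H_k(x,\cdot)-1)\eta|_Z\bigr\|_{(u)}^2\,d\lambda(x)\lesssim2^{\e k}2^{(u-s)k}=2^{-\e k},
\end{equation}
uniformly in $Z$.

{\sl Step 3. Combining the scales.} By Step 1, for each $l\in\N$ there are a finite set $\CK_l\subset\CK\cap[l,\infty[$ and disjoint Borel sets $Z_{l,k}\subset Y_k$, $k\in\CK_l$, whose union $Z_l$ satisfies $\eta(\T^d\setminus Z_l)<1/l$. These choices do not depend on $x$. The function
\[
h_l^x(y):=\sum_{k\in\CK_l}H_k(x,y)\chi_{Z_{l,k}}(y)
\]
is non-negative and bounded, and it vanishes outside $U_l(x)$. The triangle inequality, the Cauchy--Schwarz inequality and \eqref{onescale} give
\[
\int\bigl\|h_l^x\eta-\eta|_{Z_l}\bigr\|_{(u)}\,d\lambda(x)\lesssim\sum_{k\ge l}2^{-\e k/2}.
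\]
The right-hand side is summable in $l$. Therefore, for $\lambda$-almost all $x$,
\[
\sum_{l=1}^\infty\bigl\|h_l^x\eta-\eta|_{Z_l}\bigr\|_{(u)}<\infty.
\]
Fix such an $x$. Then $(h_l^x\eta)(Q)\to\eta(Q)$ for every dyadic cube $Q$, and so $h_l^x\eta\to\eta$ weakly. Since $\|\eta|_{Z_l}\|_{(u)}\le\|\eta\|_{(u)}$, inequality \eqref{normenergy} shows that $\sup_l\mathcal I_u(h_l^x\eta)<\infty$. Lemma~\ref{iteration} now gives $\dimH(E(x)\cap F)\ge t$. Taking a sequence of values $t$ increasing to $s_0(G,\br)$ finishes the proof.
\end{proof}

\section{Hitting and packing dimension}\label{packing}

With Lemma~\ref{mass} available, we can follow the covering and Baire category arguments used for random limsup sets in \cite{KPX,LSX}. Recall that $\dimp G$ is the infimum of those $\gamma$ for which $G$ is a countable union of sets of upper box dimension less than $\gamma$.

\begin{proof}[Proof of Theorem~\ref{main}(b)]
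Choose $\dimp G<\gamma<d-\alpha$. It suffices to consider a set $A$ of upper box dimension less than $\gamma$. It can be covered by $O(r_n^{-\gamma})$ balls of radius $r_n$. By Lemma~\ref{first}, the probability that $B(a_nx,r_n)$ meets $A$ is $O(r_n^{d-\gamma})$. This is summable because $d-\gamma>\alpha$, and the Borel--Cantelli lemma applies.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}(c)]
Let $d-\alpha<\gamma<\dimp G$ and $d-\gamma<\beta<\alpha$. Then $M_k\ge2^{\beta k+1}$ for all large $k$. By \cite{JP}, the packing dimension of an analytic set is the supremum of those of its compact subsets. Take a compact subset of $G$ of packing dimension greater than $\gamma$, and remove all its relatively open subsets of packing dimension at most $\gamma$. This leaves a non-empty compact set $F$, all of whose non-empty relatively open subsets have upper box dimension greater than $\gamma$.

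Let $V$ be an open set meeting $F$. For infinitely many $k$, the set $V\cap F$ contains at least $2^{\gamma k}$ points in distinct cubes of $\CQ_k$. Let $\sigma$ be the uniform probability measure on these points. If $k\ge l$ and $U_l(x)\cap V\cap F=\emptyset$, then $\int H_k(x,y)\,d\sigma(y)=0$. Lemma~\ref{mass} and Chebyshev's inequality show that
\[
\lambda\bigl(\{x:U_l(x)\cap V\cap F=\emptyset\}\bigr)\lesssim2^{(\e+d-\gamma-\beta)k}.
\]
Taking $\e<\beta+\gamma-d$ and letting $k\to\infty$, we see that this probability is zero.

Letting $V$ run through a countable base, we conclude that $E(x)\cap F$ is almost surely a dense $G_\delta$-subset of $F$. If it is covered by countably many sets, then by Baire's theorem the closure of one of them contains a non-empty relatively open subset of $F$. Hence $\dimp(E(x)\cap G)\ge\gamma$ almost surely. Now let $\gamma$ increase to $\dimp G$.
\end{proof}

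\section{Proof of Corollary~\ref{cor} and examples}\label{examples}

\begin{proof}[Proof of Corollary~\ref{cor}]
For the lower bound, we may assume that $\dimH G+\alpha>d$. Take $\gamma<\dimH G$ and $\beta<\alpha$ with $s:=\gamma+\beta-d>0$. By Frostman's lemma, $G$ carries a probability measure $\mu$ with $\mu(Q)\le2^{-j\gamma}$ for all large $j$ and all $Q\in\CQ_j$. For infinitely many $k$ we have $q_k\ge2^{(\beta-d)k}$. For large such $k$ and all $j\ge k$,
\[
\mu(Q_j(y))\le2^{(\beta-d)j}2^{-js}\le q_k2^{-js}.
\]
Thus $Y_k(\mu,s)=\T^d$ for infinitely many $k$, and $s_0(G,\br)\ge s$.

For the upper bound, let $s$ and $\mu$ be as in \eqref{defs}, and take $\gamma>\dimp G$ and $\beta>\alpha$. There is a closed set $A$ of upper box dimension less than $\gamma$ with $\mu(A)>0$. For large $k$,
\[
\mu(A\cap Y_k(\mu,s))\le2^{\gamma k}q_k2^{-ks}\le2^{(\gamma+\beta-d-s)k}.
\]
By the Borel--Cantelli lemma, these numbers cannot be summable. Hence $s\le\gamma+\beta-d$.

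Both inequalities now follow from Theorem~\ref{main}(a). For \eqref{BDformula}, note that $\alpha=1/v$ and $\dimH K=\dimp K=\log2/\log3$.
\end{proof}

The separation assumption in (B) cannot be omitted.

\begin{example}
Let $d=1$, $v\ge1$ and $r_n=n^{-v}$. For $2^m\le n<2^{m+1}$, set
\[
a_n:=2^{m^2}+(n-2^m)2^{-m(v+1)}.
\]
This sequence is increasing and $\log a_n/\log n\to\infty$. For $x\in[0,1]$, the balls $B(a_nx,r_n)$ with $2^m\le n<2^{m+1}$ are contained in a single ball of radius $2^{1-mv}$. Hence $\dimH E(x)=0$, whereas $s_0(\T,\br)=1/v$.
\end{example}

Although the dimension does not see the dependence between the centres, the event that the intersection is non-empty may do so in the critical case.

\begin{example}
Let $d=1$, $a_n=n$ and $G=\{0\}$. Duffin and Schaeffer \cite{DS} constructed radii with $\sum_nr_n=\infty$ such that, for almost all $x$, the inequality $\|nx\|<r_n$ has only finitely many solutions. Then $\dimp G=d-\alpha=0$ and $E(x)\cap G=\emptyset$ almost surely. With the same radii and independent uniform centres, the point $0$ is almost surely covered infinitely often.
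\end{example}

\section{Further remarks}\label{remarks}

\subsection{Other random centres}
In the proofs of Theorem~\ref{main}(a) and (c), the centres enter only through Proposition~\ref{variance}, the first claim of Lemma~\ref{first} and the fact that they are Borel functions on a Polish probability space. Both estimates are immediate for independent uniform points of $\T^d$. Thus, under (A), (B) or (C), the almost sure Hausdorff dimension of $E(x)\cap G$ equals that for independent uniform centres, for all radii and every analytic set $G$.

\subsection{What is not covered}
We do not know whether Theorem~\ref{main} holds for all separated real sequences of polynomial growth. For those, the condition $\CA\subset[8LJ^p,\infty[$ in Lemma~\ref{count} prevents us from taking $p$ arbitrarily large. Also, the exceptional set of points $x$ depends on $G$ and $\br$. Our results say nothing about a specific $x$, nor about the deterministic conjecture in \cite{BD} on rational approximation in $K$.

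\end{document}
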